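\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\let\rho=\varrho
\let\phi=\varphi
\let\eps=\varepsilon
\let\sm=\smallsetminus
\def\ZZ{\mathbb Z}

\begin{document}
\title[The Ramsey-Tur\'an problem for $K_4$]{The Ramsey-Tur\'an problem for $K_4$ changes at two sevenths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2n/7\le s\le n/3$ the largest number of edges in a $K_4$-free graph on $n$ vertices with independence number at most $s$ is $n^2-5ns+9s^2$. It is attained by joining an independent set to a triangle-free graph. Such joins are not optimal when $s/n$ is slightly below $2/7$, but they are optimal again for $s/n=3/11$ and $s/n=4/15$.
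\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{T} allows a $K_4$-free graph on $n$ vertices to have up to $\frac13n^2$ edges, at the price of an independent set covering a third of the vertices. There are two classical ways of asking what happens when the edges have to be spread more evenly. One can demand that all large sets be dense, which leads to the sparse halves problems. For $K_4$ the problem of this kind was solved by Reiher~\cite{R}. Or, following S\'os, one can forbid large independent sets and study the largest number $f_r(n,s)$ of edges in a $K_r$-free graph $G$ on $n$ vertices with $\alpha(G)\le s$. The two questions are linked, for the proof in~\cite{R} applies Ramsey-Tur\'an theory to neighbourhoods. This article makes no progress on the sparse halves conjectures that remain open. Its subject is S\'os's question for $K_4$-free graphs.

For triangles the study of large values of $s$ goes back to Andr\'asfai~\cite{A}, who proved in 1962 that
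\begin{equation}\label{eq:A}
f_3(n,s)=n^2-4ns+5s^2\qquad\text{for } \tfrac25n\le s\le\tfrac12n\,.
\end{equation}
\L uczak, Polcyn, and Reiher~\cite{LPR} added
\begin{equation}\label{eq:LPR}
f_3(n,s)=3n^2-15ns+20s^2\qquad\text{for } \tfrac38n\le s\le\tfrac25n\,,
\end{equation}
and they settled one further interval in~\cite{LPR3}. The \emph{trivial bound} $f_3(n,s)\le\frac12ns$ holds because neighbourhoods are independent. For $s/n=k/(3k-1)$ it is attained by balanced blow-ups of the Andr\'asfai graph $\Gamma_k$, a triangle-free $k$-regular graph on $3k-1$ vertices with independence number $k$.

For $K_4$ the attention has been on the opposite end of the scale. Building on work of Szemer\'edi~\cite{Sz}, Bollob\'as and Erd\H{o}s~\cite{BE}, and Fox, Loh, and Zhao~\cite{FLZ}, it was shown by L\"uders and Reiher~\cite{LR} that $f_4(n,\delta n)=\frac12\bigl(\frac14+\delta-\delta^2+o(1)\bigr)n^2$ for all sufficiently small $\delta>0$. Near $s=\frac13n$ there is a recent minimum degree result of Hou and Wang~\cite{HW}, by which $K_4$-free graphs with minimum degree above $\frac35n$ have independence number at least $\frac13n$. We are not aware, however, of an earlier determination of $f_4(n,s)$ on any interval of ratios $s/n$ adjacent to $\frac13$.

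The obvious candidates in this range are the \emph{joins}, obtained by taking an independent set and a triangle-free graph and inserting all edges between them. They show
\begin{equation}\label{eq:join}
f_4(n,s)\ge s(n-s)+f_3(n-s,s)\,.
\end{equation}
Our first result is the counterpart of Andr\'asfai's theorem for $K_4$. It says that~\eqref{eq:join} is an equality as long as~\eqref{eq:A} applies to the last term.

\begin{thm}\label{thm:1}
If $\frac27n\le s\le\frac13n$, then $f_4(n,s)=n^2-5ns+9s^2$.
\end{thm}

Inserting the trivial bound into the right side of~\eqref{eq:join} gives $\frac32s(n-s)$. This expression bounds the size of all $K_4$-free graphs in a longer range.

\begin{thm}\label{thm:2}
If $\frac4{15}n\le s\le\frac13n$, then $f_4(n,s)\le\frac32s(n-s)$. Equality holds whenever $s/n\in\bigl\{\frac13,\frac27,\frac3{11},\frac4{15}\bigr\}$.
\end{thm}

These theorems suggest that joins are optimal throughout, but this is false. Write $n=(\frac72+\eta)s$. For $0\le\eta\le\frac16$ the best join has $(\frac{15}4+\eta+3\eta^2)s^2$ edges, and for $0<\eta<\frac1{12}$ and large $s$ we can do better.

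\begin{thm}\label{thm:3}
Let $n=(\frac72+\eta)s$.
\begin{enumerate}
\item[(a)] If $0\le\eta\le\frac12$, then $f_4(n,s)\ge\bigl(\frac{15}4+\frac54\eta-o(1)\bigr)s^2$ as $s\to\infty$.
\item[(b)] If $0\le\eta\le\frac1{70}$, then $f_4(n,s)\le\bigl(\frac{15}4+\frac54\eta+3\eta^2\bigr)s^2$.
\end{enumerate}
\end{thm}

So the constant $\frac27$ in Theorem~\ref{thm:1} cannot be lowered, and the new construction is optimal to first order in $\eta$. It beats all joins for every fixed ratio $s/n\in\bigl(\frac{12}{43},\frac27\bigr)$ once $n$ is large.

For the upper bounds we look at the set $T$ of non-neighbours of a vertex of maximum degree, as in Erd\H{o}s's proof of Tur\'an's theorem~\cite{E}. If $|T|>s$, then $T$ spans edges, and these force many edges between $T$ and its complement to be absent. Matchings into a largest independent set, which play a key r\^ole for triangles~\cite{LPR}, account for only some of them. The reason is that $T$ may have a part whose independence number is much smaller than half its size. We treat this part by a separate double counting argument, and the graphs behind Theorem~\ref{thm:3}(a) are designed to make that argument tight.

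Throughout, $n$ and $s$ denote positive integers with $3s\le n<4s$, except in Section~\ref{sec:5}, where $n=4s$ is allowed as well. We define $y$ and $F$ by
\begin{equation}\label{eq:yF}
n=(3+y)s\qquad\text{and}\qquad f_4(n,s)=(3+y+F)s^2\,.
\end{equation}
In this notation the upper bounds in Theorems~\ref{thm:1} and~\ref{thm:2} read $F\le y^2$ for $y\le\frac12$ and $F\le\frac12y$ for $y\le\frac34$, respectively.

\section{Preliminaries}

\subsection{Triangle-free graphs}
Define $\phi\colon[0,\infty)\to\mathbb R$ by
\[
\phi(z)=
\begin{cases}
z^2 & \text{if } 0\le z\le\frac12,\\
\frac14+3(z-\frac12)^2 & \text{if } \frac12\le z\le\frac23,\\
\frac12z & \text{if } z\ge\frac23.
\end{cases}
\]
This function is Lipschitz continuous with constant $1$ and satisfies $0\le\phi(z)\le\frac12z$. The results~\eqref{eq:A} and~\eqref{eq:LPR}, together with the trivial bound, can be summarised as follows.

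\begin{fact}\label{f:phi}
A triangle-free graph on $(2+z)s$ vertices, where $z\ge0$, with independence number at most $s$ has at most $(1+\phi(z))s^2$ edges.
\end{fact}

\subsection{Matchings}
The next lemma is a standard consequence of Hall's theorem, related to the decomposition of Nemhauser and Trotter~\cite{NT}. We include its proof.

\begin{lem}\label{l:crown}
The vertex set of every graph $H$ has a partition into three possibly empty sets $I$, $C$, and $W$ such that
\begin{enumerate}
\item[(i)] $I$ is independent and all neighbours of its vertices are in $C$;
\item[(ii)] there is a matching from $C$ into $I$ that covers $C$;
\item[(iii)] there is a permutation $\pi$ of $W$ with $x\pi(x)\in E(H)$ for all $x\in W$.
\end{enumerate}
Moreover, $\alpha(H)=|I|+\alpha(H[W])$ and $\alpha(H[W])\le\frac12|W|$.
\end{lem}

\begin{proof}
Take an independent set $I$, possibly empty, for which $|I|-|N(I)|$ is maximal. Put $C=N(I)$ and let $W$ consist of the remaining vertices. If some $C'\subseteq C$ had fewer than $|C'|$ neighbours in $I$, then $I\sm N(C')$ would be a better choice than $I$. So Hall's theorem gives~(ii).

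Every independent set $X\subseteq W$ has at least $|X|$ neighbours in $W$, since otherwise $I\cup X$ would be better than $I$. Now let $X\subseteq W$ be arbitrary and let $X_0$ be the set of isolated vertices of $H[X]$. The neighbourhood of $X$ in $W$ contains the disjoint sets $X\sm X_0$ and $N(X_0)\cap W$, so it has at least $|X|$ elements. Hall's theorem applied to two copies of $W$ yields~(iii).

By~(ii) no independent set has more than $|I|$ vertices in $I\cup C$, and together with~(i) this proves the formula for $\alpha(H)$. Finally, $\pi$ maps every independent subset of $W$ injectively into its complement in $W$.
\end{proof}

\subsection{Inequalities}
The proof of Theorem~\ref{thm:2} involves three numerical estimates.

\begin{fact}\label{f:num}
Suppose $0\le\tau\le\frac{11}4z$ and $z+\tau\le\frac34$. Then $\gamma=\frac12z-\phi(z)$ satisfies
\begin{align}
(1-\tau)\gamma+\tfrac12\tau(1-z)&\ge\tfrac43\bigl(\tfrac79\tau\bigr)^2\,,\label{eq:n1}\\
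\gamma+\tfrac12\tau&\ge\tau^2\,,\label{eq:n2}\\
\gamma+\tfrac12\tau&\ge\tfrac29\tau(1+z)+\bigl(\tfrac79\tau\bigr)^2\,.\label{eq:n3}
\end{align}
\end{fact}

\begin{proof}
If $z\ge\frac12$, then $\tau\le\frac14$ and we only need $\gamma\ge0$. Indeed, \eqref{eq:n1} follows from $\frac12(1-z)\ge\frac18+\frac12\tau\ge\tau$, the estimate~\eqref{eq:n2} is clear, and~\eqref{eq:n3} is due to
\[
\tfrac29(1+z)+\tfrac{49}{81}\tau\le\tfrac7{18}+\tfrac{31}{81}\tau\le\tfrac{157}{324}<\tfrac12\,.
\]

If $z\le\frac12$, then $\gamma=\frac12z-z^2$ and $(z,\tau)$ lies in the quadrilateral with corners $(0,0)$, $(\frac12,0)$, $(\frac12,\frac14)$, and $(\frac15,\frac{11}{20})$. In particular, $1-\tau\ge\frac9{20}$. So it suffices to show that the polynomials
\[
\tfrac9{20}\gamma+\tfrac12\tau(1-z)-\tfrac{196}{243}\tau^2\,,\qquad
\gamma+\tfrac12\tau-\tau^2\,,\qquad
\gamma+\tfrac5{18}\tau-\tfrac29\tau z-\tfrac{49}{81}\tau^2
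\]
are nonnegative on this quadrilateral. Their quadratic parts are negative definite, so we only have to check the corners. At the first two corners all three polynomials vanish. At the third their values are $\frac1{16}-\frac{49}{972}$, $\frac1{16}$, and $\frac5{1296}$. At the fourth they are $\frac{247}{1000}-\frac{5929}{24300}$, $\frac{13}{400}$, and $\frac{173}{32400}$. All these numbers are positive.
\end{proof}

\section{A vertex of maximum degree}

All our upper bounds will be derived from the following statement.

\begin{prop}\label{p:main}
If $F>\phi(y)$, then there are real numbers $z,\tau>0$ and $b,c,h,\omega\ge0$ such that
\[
y=z+\tau\,,\qquad \tau=b+c\,,\qquad h\le b\,,\qquad \omega\le\tfrac43h^2\,,
\]
and
\begin{align}
F&\le(1-b)\phi(z)+bz+c^2+2ch+\omega\,,\label{eq:P1}\\
F&\le\phi(z)+(b-h)(1+z)+(c+h)^2\,,\label{eq:P2}\\
2F&\le(3+y)z-\max\bigl\{0,\,h(1+z-c-2h)\bigr\}\,.\label{eq:P3}
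\end{align}
\end{prop}

The proof occupies the remainder of this section, and we assume $F>\phi(y)$ from now on. Among all $K_4$-free graphs on $n$ vertices with independence number at most $s$ and $f_4(n,s)$ edges we consider those whose maximum degree $\Delta$ is largest. Among these we select a graph $G$ and a vertex $u$ of degree $\Delta$ such that as many vertices as possible have the same neighbourhood as $u$. Put $R=N(u)$ and $T=V(G)\sm R$, and define $z$, $\tau$, and $\xi$ by
\[
|R|=(2+z)s\,,\qquad |T|=(1+\tau)s\,,\qquad e(R)=(1+\xi)s^2\,.
\]
Clearly $y=z+\tau$. The estimate $2e(G)\le n\Delta$ rewrites as
\begin{equation}\label{eq:reg}
2F\le(3+y)z\,,
\end{equation}
whence $z>0$. As $R$ induces a triangle-free graph, Fact~\ref{f:phi} yields $\xi\le\phi(z)$.

For $x\in T$ we write
\[
\rho(x)=|R\sm N(x)|\qquad\text{and}\qquad\mu(x)=|N(x)\cap T|\,.
\]
Notice that
\begin{equation}\label{eq:rhomu}
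\rho(x)-\mu(x)=\Delta-d(x)\ge0\,.
\end{equation}
Defining $\Theta$ by $\Theta s^2=\sum_{x\in T}\rho(x)-e(T)$ we have $e(G)=e(R)+|T||R|-\Theta s^2$, i.e.,
\begin{equation}\label{eq:F}
F=\xi+\tau(1+z)-\Theta\,.
\end{equation}
Our task is to bound $\Theta$ from below. We begin with an application of Zykov's symmetrisation~\cite{Z}.

\begin{lem}\label{l:zykov}
We have $\tau>0$ and $\alpha(G[T])=s$.
\end{lem}

\begin{proof}
By~\eqref{eq:rhomu} we have $\Theta\ge0$. So if $\tau\le0$, then~\eqref{eq:F} and the Lipschitz continuity of $\phi$ lead to the contradiction $F\le\phi(z)+\tau\le\phi(y)$.

Thus $|T|>s$ and some vertex $w\in T$ has a neighbour in $T$. Let $G'$ arise from $G$ by changing the neighbourhood of $w$ to $R$. This graph is $K_4$-free and has at least as many edges as $G$. Moreover, $u$ still has degree $\Delta$, and more vertices than before share its neighbourhood. By our choice of $G$ this is only possible if $G'$ has an independent set of size $s+1$. Such a set contains $w$, so its other $s$ vertices lie in $T$, and they are independent in $G$.
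\end{proof}

Apply Lemma~\ref{l:crown} to $G[T]$, obtaining a partition $T=I\cup C\cup W$ and a permutation $\pi$ of $W$. Define $c$, $h$, $b$, and $\omega$ by
\[
|C|=cs\,,\qquad |W|=2hs\,,\qquad |W|-\alpha(G[W])=bs\,,\qquad e(W)=\omega s^2\,.
\]
Lemmata~\ref{l:crown} and~\ref{l:zykov} tell us $\tau=b+c$ and $h\le b$, and Tur\'an's theorem gives $\omega\le\frac43h^2$.

The common neighbourhood of two adjacent vertices of $G$ is independent and therefore it has at most $s$ elements. With $L=|R|-s=(1+z)s$ we thus have
\begin{equation}\label{eq:edge}
\rho(x)+\rho(x')\ge L+|N(x)\cap N(x')\cap T|
\end{equation}
for every edge $xx'$ of $G[T]$. We use this first for the matching between $C$ and $I$.

\begin{lem}\label{l:C}
If $\Psi$ is defined by $\Psi s^2=\sum_{x\in W}\rho(x)-e(W)$, then
\[
\Theta\ge c(1+z-c-2h)+\Psi\,.
\]
\end{lem}

\begin{proof}
Suppose that $x\in C$ is matched to $i\in I$. All $\mu(i)$ neighbours of $i$ in $T$ belong to $C$, so $x$ and $i$ have at least $|N(x)\cap C|+\mu(i)-|C|$ common neighbours in $T$. Now~\eqref{eq:edge} shows
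\[
\rho(x)+\rho(i)-\mu(i)\ge L-|C|+|N(x)\cap C|\,.
\]
Summing over $x\in C$ and using~\eqref{eq:rhomu} for the unmatched vertices of $I$ we get
\[
\sum_{x\in C}\rho(x)+\sum_{i\in I}\bigl(\rho(i)-\mu(i)\bigr)\ge|C|(L-|C|)+2e(C)\,.
\]
The lemma follows by combining this with
\[
e(T)\le\sum_{i\in I}\mu(i)+e(C)+|C||W|+e(W)\,.\qedhere
\]
\end{proof}

The set $W$ admits two different estimates. The first is efficient when $W$ has small independence number, the second when it is almost bipartite.

\begin{lem}\label{l:W}
We have $\Psi\ge b(1+\xi)-\omega$ and $\Psi\ge h(1+z)-h^2$. Moreover,
\begin{equation}\label{eq:exc}
\sum_{x\in W}\bigl(\Delta-d(x)\bigr)\ge h(1+z-c-2h)s^2\,.
\end{equation}
\end{lem}

\begin{proof}
Count the pairs consisting of an edge of $G[R]$ and a vertex of $W$ that misses at least one of its ends. The common neighbours of the two ends are independent, so every edge is in at least $bs$ pairs. On the other hand, $G[R]$ is triangle-free and hence its maximum degree is at most $s$. So $x\in W$ is in at most $s\rho(x)$ pairs. This proves $\sum_{x\in W}\rho(x)\ge b\,e(R)$, which is the first claim.

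Next we sum~\eqref{eq:edge} over the edges $x\pi(x)$ with $x\in W$. The total number of common neighbours occurring on the right side is nonnegative, and it is also at least
\[
\sum_{x\in W}\bigl(|N(x)\cap W|+|N(\pi(x))\cap W|-|W|\bigr)=4e(W)-|W|^2\,.
\]
Consequently it is at least $2e(W)-\frac12|W|^2$, and we obtain
\[
2\sum_{x\in W}\rho(x)\ge|W|L+2e(W)-\tfrac12|W|^2\,.
\]
This is the second claim.

Finally, there are no edges between $I$ and $W$. Thus $x$ and $\pi(x)$ have at least $\mu(x)+\mu(\pi(x))-|C|-|W|$ common neighbours in $T$, and the same summation yields
\[
2\sum_{x\in W}\bigl(\rho(x)-\mu(x)\bigr)\ge|W|(L-|C|-|W|)\,.
\]
In view of~\eqref{eq:rhomu} this is~\eqref{eq:exc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
By~\eqref{eq:F} and Lemma~\ref{l:C} we have
\[
F\le\xi+b(1+z)+c^2+2ch-\Psi\,.
\]
Since $\xi\le\phi(z)$ and $b\le\tau<1$, the two bounds on $\Psi$ in Lemma~\ref{l:W} give~\eqref{eq:P1} and~\eqref{eq:P2}. Furthermore,
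\[
\bigl((3+y)z-2F\bigr)s^2=n\Delta-2e(G)=\sum_{x\in V(G)}\bigl(\Delta-d(x)\bigr)\,,
\]
so~\eqref{eq:P3} follows from~\eqref{eq:reg} and~\eqref{eq:exc}.
\end{proof}

The first paragraph of the proof of Lemma~\ref{l:zykov} also justifies a statement made in the introduction. A join whose independent part has size $(1+\tau)s\le s$ has at most $(3+y+\phi(y-\tau)+\tau)s^2\le(3+y+\phi(y))s^2$ edges, so for $y\le\frac23$ no join improves on~\eqref{eq:join}.

\section{The upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The lower bound follows from~\eqref{eq:A} and~\eqref{eq:join}. Assume for the sake of contradiction that $y\le\frac12$ and $F>y^2=\phi(y)$, and take the numbers provided by Proposition~\ref{p:main}. Because of $\phi(z)=z^2$ and $c^2+2ch\le\tau^2-b^2$ the estimate~\eqref{eq:P1} implies
\[
(z+\tau)^2<z^2+bz+\tau^2-b^2+\omega\,,
\]
whence $\omega>b^2+bz$. Together with $\omega\le\frac43h^2\le\frac43b^2$ this shows $b>3z$ and
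\[
4h^2\ge3\omega>3b^2+3bz>36z^2\,,
\]
i.e., $h>3z$. As $c+2h\le2\tau\le1$, we can now deduce from~\eqref{eq:P3} that
\[
2(z+\tau)^2<(3+z+\tau)z-3z(1+z-2\tau)=7\tau z-2z^2\,.
\]
This means $2\tau^2-3\tau z+4z^2<0$, although the left side is a positive definite form.
\end{proof}

For the other two bounds it is convenient to simplify~\eqref{eq:P1}. Set $\sigma=c+h$ and notice that $\sigma\le\tau$. Owing to $\omega\le\frac43h^2$ and $z\ge\phi(z)$ we have
\begin{equation}\label{eq:P4}
F\le\phi(z)+\tau\bigl(z-\phi(z)\bigr)+\tfrac43\sigma^2\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $s/n=k/(4k-1)$ for some $k\in\{1,2,3,4\}$, then $k$ divides $s$ and there is a balanced blow-up of $\Gamma_k$ on $n-s$ vertices. Its join with an independent set of size $s$ has $\frac32s(n-s)$ edges.

Now assume that $y\le\frac34$ and $F>\frac12y\ge\phi(y)$, and apply Proposition~\ref{p:main}. By~\eqref{eq:P3} we have $y<\frac{15}4z$, i.e., $\tau<\frac{11}4z$. Hence Fact~\ref{f:num} is applicable. Writing $\gamma=\frac12z-\phi(z)$ we have $\frac12y=\phi(z)+\gamma+\frac12\tau$, and thus~\eqref{eq:P4} yields
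\[
(1-\tau)\gamma+\tfrac12\tau(1-z)<\tfrac43\sigma^2\,.
\]
So~\eqref{eq:n1} discloses $\sigma\in\bigl[\frac79\tau,\tau\bigr]$. On the other hand, \eqref{eq:P2} and $b-h=\tau-\sigma$ entail
\[
\gamma+\tfrac12\tau<(\tau-\sigma)(1+z)+\sigma^2\,.
\]
The right side is convex in $\sigma$. By~\eqref{eq:n2} and~\eqref{eq:n3} it is at most $\gamma+\frac12\tau$ at both ends of the interval $\bigl[\frac79\tau,\tau\bigr]$, and we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(b)]
Here $y=\frac12+\eta$, and we assume $F>\frac14+\frac14\eta+3\eta^2$. This exceeds $\phi(y)$, so Proposition~\ref{p:main} applies.

\smallskip

{\it First Case: $z=\frac12+\zeta$ for some $\zeta\ge0$.}

\smallskip

Now $\zeta+\tau=\eta$, $\phi(z)=\frac14+3\zeta^2$, and $z-\phi(z)\le\frac14+\zeta$. Therefore~\eqref{eq:P4} gives
\[
F\le\tfrac14+\tfrac14\tau+3\zeta^2+\tau\zeta+\tfrac43\tau^2\le\tfrac14+\tfrac14\eta+3\eta^2\,,
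\]
contrary to our assumption.

\smallskip

{\it Second Case: $z=\frac12-\zeta$ for some $\zeta>0$.}

\smallskip

From~\eqref{eq:P3} we learn $(\frac72+\eta)z>\frac12+\frac12\eta$, whence $z>\frac17$ and $\zeta<\frac5{14}$. As $\tau=\eta+\zeta$, the estimate~\eqref{eq:P4} shows
\begin{align*}
F&\le\bigl(\tfrac12-\zeta\bigr)^2+(\eta+\zeta)\bigl(\tfrac14-\zeta^2\bigr)+\tfrac43(\eta+\zeta)^2\\
&\le\tfrac14+\tfrac14\eta+\tfrac43\eta^2-\zeta\bigl(\tfrac34-\tfrac73\zeta+\zeta^2-\tfrac83\eta\bigr)\,.
\end{align*}
The last bracket is decreasing in $\zeta\in\bigl[0,\frac5{14}\bigr]$, so it is at least $\frac{13}{294}-\frac83\eta>0$. Again this contradicts our assumption.
\end{proof}

\section{Sparse edges}\label{sec:5}

It remains to construct graphs that are denser than all joins. The use of graphs with few edges for destroying independent sets goes back to Erd\H{o}s and S\'os~\cite{ES}, and we need the following well-known supply of them.

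\begin{lem}\label{l:sparse}
For every $\eps>0$ there is some $D$ such that for every large $N$ there is a triangle-free graph on $N$ vertices with maximum degree at most $D$ in which any two disjoint sets of at least $\eps N$ vertices are connected by an edge.
\end{lem}

\begin{proof}
Put $a=8/\eps^2$ and consider the random graph $G(N,a/N)$. The probability that some two disjoint sets of size at least $\frac12\eps N$ fail to be connected by an edge is at most $4^N\exp(-2N)$. Moreover, with high probability there are at most $aN$ edges and at most $\frac1{12}\eps N$ triangles. Fix a graph with all three properties and isolate every vertex that lies in a triangle or has degree above $D=8a/\eps$. This affects at most $\frac12\eps N$ vertices, so the resulting graph is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(a)]
Fix $\eps\in\bigl(0,\frac1{100}\bigr)$, let $s$ be large, and suppose $\frac72s\le n\le4s$. Set
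\[
m=\bigl\lfloor\tfrac12(1-11\eps)s\bigr\rfloor\qquad\text{and}\qquad q=\bigl\lceil\tfrac14(n-7m)\bigr\rceil\,,
\]
so that $0\le q\le m$. Take eleven disjoint \emph{classes} $K$, $R_i$, and $Y_i$, where $i\in\ZZ/5\ZZ$, with
\[
|K|=2m-q\,,\qquad|R_i|=m\,,\qquad|Y_i|=q\,.
\]
Their union has $7m+4q\in[n,n+3]$ elements. For every $i\in\ZZ/5\ZZ$ we insert, as \emph{solid} edges, all edges
\begin{enumerate}
\item[$\bullet$] from $R_i$ to $R_{i+1}\cup K$
\item[$\bullet$] and from $Y_i$ to $R_i\cup R_{i+2}\cup R_{i+3}$.
\end{enumerate}
Their number is
\[
5m^2+5m(2m-q)+15mq=15m^2+10mq\ge\tfrac52mn-\tfrac52m^2\,.
\]

Lemma~\ref{l:sparse} yields a triangle-free graph on the same vertex set in which any two disjoint sets of size at least $\eps s$ are connected by an edge and whose maximum degree is at most some $D=D(\eps)$. From this graph we copy, as \emph{sparse} edges, all edges
\begin{enumerate}
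\item[$\bullet$] from $Y_i$ to $Y_j$, where $i\ne j$,
\item[$\bullet$] and from $Y_i$ to $R_{i+1}$.
\end{enumerate}
Finally we delete every solid edge whose ends are connected by a path of two sparse edges. Each vertex loses at most $D^2$ edges in this step. Call the resulting graph $G$. By construction, no triangle of $G$ has more than one sparse edge.

Let us check that $G$ is $K_4$-free. The union $R$ of the classes $R_i$ induces a triangle-free graph and contains all neighbours of $K$. Hence a $K_4$ would avoid $K$ and have at least two vertices in $Y_0\cup\dots\cup Y_4$. The edges within this set are sparse, and the sparse edges of a clique form a matching. So our $K_4$ would consist of a vertex $x\in Y_i$, a vertex $x'\in Y_j$ with $j\ne i$, and an edge within $R$ both of whose ends are solid neighbours of $x$ and of $x'$. But the only edges spanned by $R_i\cup R_{i+2}\cup R_{i+3}$ run between $R_{i+2}$ and $R_{i+3}$. Thus we would have $i=j$, which is absurd.

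Next we bound the independence number. Call two classes \emph{linked} if they occur together in one of the four bullets above. For large $s$ no independent set has $\eps s$ or more vertices in each of two linked classes. A family of classes no two of which are linked is contained in one of
\[
\{K,Y_i\}\,,\qquad\{Y_i,R_{i-1}\}\,,\qquad\text{or}\qquad\{R_i,R_{i+2}\}
\]
for some $i$, and so it covers at most $2m$ vertices. Consequently $\alpha(G)\le2m+11\eps s\le s$.

After the removal of at most three vertices $G$ shows
\[
f_4(n,s)\ge\tfrac52mn-\tfrac52m^2-O_\eps(s)\,.
\]
As $\eps$ can be arbitrarily small, this proves
\[
f_4(n,s)\ge\tfrac54ns-\tfrac58s^2-o(s^2)=\bigl(\tfrac{15}4+\tfrac54\eta-o(1)\bigr)s^2\,.\qedhere
\]
\end{proof}

The exact value of $f_4(n,s)$ for $\frac3{11}n<s<\frac27n$ remains undetermined. We also do not know whether the bound $\frac32s(n-s)$ of Theorem~\ref{thm:2} persists for all $s>\frac14n$.

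\end{document}
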